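\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{\bf Diffusion-Limited Aggregation Is Denser\\ than Kesten's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how mass is distributed along the arms of diffusion-limited
aggregation. In the plane we prove a square-summable form of Kesten's
$3/2$ bound, show that on every arm this bound is attained at only
boundedly many scales, and deduce that at most small scales $s$ the
cluster of $n$ particles has a disc of radius $s$ containing at least
$c\,s^{3/2}\sqrt{\log n}$ of them. In three dimensions we show that the
corresponding bound $s^2$ is exceeded by a factor $\exp(c\sqrt{\log n})$.
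\end{abstract}

\section{Introduction and Results}

Loewner's equation
$$
\partial_t g_t(z)=\int\frac{2\,\nu_t(dx)}{g_t(z)-x},\qquad g_0(z)=z,
$$
encodes a growing planar set by a family of measures $\nu_t$ that specify
where growth occurs. If $\nu_t$ is a point mass whose position jumps, the
set branches. Chen and Rohde \cite{CR} let the position be a symmetric
stable process and proved that the resulting trees have Hausdorff
dimension 1. General L\'evy processes are treated in \cite{PS}.

There were two reasons for interest in such trees. One was Brennan's
conjecture, which has now been proved, see \cite{O} and \cite{BIPS}. The
other, discussed in \cite{JS} and \cite{PS}, was the wish to understand
dendritic growth, and above all diffusion-limited aggregation (DLA for
short) \cite{WS}. In DLA each new particle is placed according to the
harmonic measure of the present cluster. The driving measure then depends
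on the cluster \cite{CM}, and the methods available for an external driving
process no longer apply.

The dimension of planar DLA is unknown. Simulations of the isotropic model
give about $1.71$. The basic theorem is due to Kesten \cite{K1}: the radius
of the cluster $A_n\subset\Z^2$ of $n$ particles is $O(n^{2/3})$. Thus an
arm of length $R$ needs at least $cR^{3/2}$ particles, and in this sense
the dimension is at least $3/2$. In $\Z^3$ the corresponding exponent is 2,
up to a logarithm, see \cite{K3} and \cite[Section 2.6]{L}. These exponents
have been rederived by other methods but not improved \cite{LS}.
Simulations on the square lattice even suggest that anisotropy drives the
dimension down to $3/2$ \cite{GB}.

In this paper we show that the cluster is strictly denser than Kesten's
exponents require. The {\it arm} of a particle is its line of ancestors
back to the seed, see Section \ref{s2}. For $x\in A_n$ and an integer
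$R\le |x|/2$, let $M(s)$ be the number of particles in the ball $B(x,4R)$
that lie within distance $s$ of the arm of $x$. Kesten's bound, applied to
$R/s$ pieces of length $s$, suggests that $M(s)\ge cR\sqrt s$. A fractal of
dimension $3/2$ would have $M(s)$ of this order for every $s$. Our main
result is Theorem \ref{plane}. With probability at least $1-n^{-10}$,
simultaneously for all $x\in A_n$ and all $R$ with
$C\log n\le R\le |x|/2$,
\begin{equation}\label{main}
\sum_{s=1,2,4,\dots;\ s\le R}\left(\frac{R\sqrt s}{M(s)}\right)^2\le C .
\end{equation}
Here $C$ is an absolute constant.

The last term of this sum alone gives Kesten's theorem, and gives it in
every disc centered at a particle. The whole sum says that $M(s)$ comes
within a factor $L$ of Kesten's bound at no more than $CL^2$ scales,
however large $R$ is. At most scales the bound is therefore exceeded by a
factor $c\sqrt{\log R}$. In Section \ref{s5} we deduce that an estimate
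$M(s)\le LRs^{D-1}$ at all scales, with $R$ large, forces
$$
D\ge \frac32+\frac{c}{L^2}.
$$

\medskip\noindent
In $\Z^3$ the gain is larger. We prove in Theorem \ref{space} that
$M(s)\le LRs$ holds for at most $C\log^2(L\log R)$ dyadic scales. As a
consequence (Corollary \ref{balls}), almost surely for large $n$ and for
most dyadic $s\le n^{1/10}$, some ball of radius $s$ contains at least
$$
c\,s^{3/2}\sqrt{\log n}\quad\text{particles if } d=2,\qquad
s^2e^{c\sqrt{\log n}}\quad\text{particles if } d=3 .
$$

These results fall short of determining the dimension, and they do not
improve the bound $O(n^{2/3})$ on the radius. The obstacle is a solid
parabolic needle of length $R$ and width $\sqrt R$. It has the minimal mass
$R^{3/2}$, and it satisfies (\ref{main}) because it is far denser at most
smaller scales. What (\ref{main}) shows is that if the radius does grow
like $n^{2/3}$, then the cluster near each arm still cannot be a
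$3/2$-dimensional fractal.

\medskip\noindent
The key to (\ref{main}) is a deterministic refinement of the discrete
Beurling estimate, Theorem \ref{beurling}. Beurling's estimate is sharp
only at the tip of a slit, and the sides of a slit collect a great deal of
harmonic measure. To keep that measure away from an arm, the cluster must
open into a cone around the arm, and this lowers the harmonic measure of
the tip. Theorem \ref{beurling} balances the two effects over all scales.
In Section \ref{s4} we convert it into a statement about mass.

\medskip\noindent
The path counting in Section \ref{s4} is Kesten's \cite{K1}, except that we
count only the particles landing in a chosen region. The use of Wirtinger's
inequality on circles in Section \ref{s3} is Carleman's method, see
\cite{C} and \cite[Appendix G]{GM}. Our argument in $\Z^3$ is in the spirit
of Wiener's test. Losev and Smirnov \cite{LS} replace Beurling's estimate
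by a bound on capacity increments and extend Kesten's theorem to the
dielectric breakdown model. Dembo and Junge \cite{DJ} have recently shown
that the boundary of DLA grows linearly. To our knowledge, (\ref{main}) is
the first estimate for planar DLA that goes strictly beyond the exponent
$3/2$ at large scales.

\section{Definition and Basic Properties of DLA}\label{s2}

Throughout, $d=2$ or $d=3$. The letters $c,C$ denote positive absolute
constants that may change from line to line, and $a\asymp b$ means
$cb\le a\le Cb$. A number is {\it dyadic} if it is one of $1,2,4,\dots$.
We write
$$
B(x,r)=\{z\in\Z^d:|z-x|\le r\},\qquad N_s(E)=\bigcup_{x\in E}B(x,s).
$$
All paths are nearest-neighbor paths. The Laplacian $\Delta f(x)$ is the
mean of $f$ over the neighbors of $x$, minus $f(x)$.

For a finite nonempty set $E$, let $H_E$ be its harmonic measure from
infinity. This is the limit as $|x|\to\infty$ of the hitting distribution
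of $E$ for simple random walk from $x$, conditioned to hit $E$. Let
$\overline E$ be the union of $E$ and its neighbors. DLA is the Markov
chain
$$
A_1=\{0\},\qquad A_{i+1}=A_i\cup\{z_{i+1}\},
$$
where, given the past, $z_{i+1}$ has the law
$$
\omega_i=H_{\overline{A_i}} .
$$
The {\it parent} of $z_{i+1}$ is its neighbor in $A_i$ that arrived first.
The {\it arm} of a particle $x$ is the self-avoiding path from $0$ to $x$
formed by $x$ and its ancestors. It is known as soon as $x$ arrives.

\medskip\noindent
Call $G:\Z^d\to[0,\infty)$ a {\it potential} if $\mu=\Delta G$ satisfies
\begin{equation}\label{pot}
\mu\ge0\qquad\text{and}\qquad G(x)\mu(x)=0\quad\text{for all }x .
\end{equation}
We regard $\mu$ as a measure. For each finite nonempty $E$ there is a
potential that vanishes on $E$ and for which $\mu$ is a positive multiple
of $H_E$. For $d=2$ it is the convolution of $H_E$ with the potential
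kernel, minus a constant. For $d=3$ it is the probability of never visiting
$E$. See \cite[Chapter 6]{LL2} for this and for (\ref{riesz})--(\ref{g3})
below.

Let $D=B(z,r)$ with $r\ge1$, and let $g_D$ be the Green function of the
walk killed on leaving $D$. Let $h_D(x)$ be the expected value of $G$ at
the exit point of the walk from $x$. Then
\begin{equation}\label{riesz}
G(x)=h_D(x)-\sum_{w\in D}g_D(x,w)\mu(w),\qquad x\in D .
\end{equation}
In particular $G\le h_D$. The Harnack inequality and the bound on the
Poisson kernel give, for $x\in B(z,r/2)$,
\begin{equation}\label{harnack}
h_D(x)\asymp h_D(z),\qquad
h_D(x)\le Cr^{1-d}\sum_{r<|w-z|\le r+1}G(w).
\end{equation}
If $d=2$, then for $x,w\in D$,
\begin{equation}\label{g2}
g_D(x,w)\le C\log\frac{8r}{1+|x-w|}.
\end{equation}
If $d=3$, then
\begin{equation}\label{g3}
g_D(x,w)\le \frac{C}{1+|x-w|}\ \ \text{on } D,\qquad
g_D(x,w)\ge\frac cr\ \ \text{for }x,w\in B(z,r/2).
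\end{equation}

\medskip\noindent
We also use the discrete Beurling estimate, see \cite{K2} and \cite{LL1}.
Let $\gamma\subset\Z^2$ be a path from $0$ to a site of modulus at least
$R$, and let $1\le r\le\rho\le R$. Then the walk started in $B(0,r)$ leaves
$B(0,\rho)$ before meeting $\gamma$ with probability at most
$C\sqrt{r/\rho}$. If a potential $G$ vanishes on $\gamma$ and
$\Phi(r)=\max_{B(0,r)}G$, optional stopping therefore gives
\begin{equation}\label{beur}
\frac{\Phi(r)}{\sqrt r}\le C\,\frac{\Phi(\rho)}{\sqrt\rho},
\qquad 1\le r\le\rho\le R .
\end{equation}

\section{Harmonic Measure Estimates}\label{s3}

This section is deterministic. We fix a path $\gamma$ from $0$ to a site of
modulus at least $R\ge1$, and a potential $G$ that vanishes on $\gamma$. We
assume $\mu(0)>0$ and set
$$
m(s)=\mu\bigl(N_s(\gamma)\bigr).
$$

\subsection{The plane}

\begin{thm}\label{beurling}
If $d=2$, then
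$$
\sum_{s\le R,\ s\ \mathrm{dyadic}}\frac{s}{m(s)^2}\le\frac{C}{\mu(0)^2}.
$$
\end{thm}

\noindent
For harmonic measure $m(s)\le1$, so the last term gives the familiar bound
$\mu(0)\le CR^{-1/2}$. The proof needs three lemmas.

\begin{lemma}\label{flux}
If $z\in\gamma$ and $s\le R/2$ is a positive integer, then
$$\max_{B(z,s)}G\le C\mu\bigl(B(z,2s)\bigr).$$
\end{lemma}

\pf One endpoint of $\gamma$ is at distance at least $s$ from $z$. So there
are sites $x_k\in\gamma$ with $k\le|x_k-z|<k+1$ for $0\le k<s$. Put
$D=B(z,2s)$. Since $|x_k-w|\ge\bigl|k-|w-z|\bigr|-1$, the bound (\ref{g2})
shows that the mean of $g_D(x_k,w)$ over $k$ is at most $C$ for each
$w\in D$. Average (\ref{riesz}) over the $x_k$, where $G$ vanishes, and use
(\ref{harnack}). This gives $h_D(z)\le C\mu(D)$. Finally
$G\le h_D\le Ch_D(z)$ on $B(z,s)$. \qed

\begin{lemma}\label{wirt}
Let $v\ge0$ be a Lipschitz function on the circle of length $2\pi$, with
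$\int v^2=1$ and $\int v'^2\le\frac14+e$, where $e\ge0$. If $0<\delta\le1$
and $\delta\ge30e$, then $\max v\ge\delta/70$ on every closed arc of length
$\delta$.
\end{lemma}

\pf Suppose that the maximum $\eta$ on some arc is less than $\delta/70$.
The function $(v-\eta)_+$ vanishes on this arc, and its $L^2$ norm is at
least $1-\sqrt{2\pi}\,\eta\ge1-\delta/(8\pi)$. Wirtinger's inequality on
the complementary arc gives
$$
\frac12+e\ge\Bigl(\int v'^2\Bigr)^{1/2}
\ge\frac{\pi}{2\pi-\delta}\Bigl(1-\frac{\delta}{8\pi}\Bigr)
\ge\frac12+\frac{\delta}{8\pi}.
$$
This contradicts $\delta\ge30e$. \qed

\bigskip\noindent
Next we group together the scales on which (\ref{beur}) is nearly an
equality. For integers $k\ge0$ with $2^k\le R$ put
$$
b_k=\max_{0\le i\le k}2^{-i/2}\Phi(2^i).
$$
Then $b_0=\Phi(1)\ge\mu(0)$, and $b_k\asymp2^{-k/2}\Phi(2^k)$ by
(\ref{beur}). For $j\ge0$, the set of $k$ with $2^jb_0\le b_k<2^{j+1}b_0$
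is an interval of integers. If it is nonempty, we call it a {\it block} of
{\it height} $W=2^jb_0$. For a block $I=\{p,\dots,q\}$ we have
\begin{equation}\label{block}
\Phi(r)\asymp W\sqrt r,\qquad 2^p\le r\le2^q .
\end{equation}

\begin{lemma}\label{key}
Let $I$ be a block of height $W$. There are numbers $e_k\in[0,1]$,
$k\in I$, with $\sum_{k\in I}e_k\le C$ and the following property. If
$k\in I$, $r=2^k\le R/8$, and $s$ is dyadic with $e_kr\le s\le r$, then
\begin{equation}\label{keyeq}
m(8s)\ge cW\sqrt r .
\end{equation}
\end{lemma}

\pf For $s=r$, the inequality (\ref{keyeq}) follows from Lemma \ref{flux}
with $z=0$ and from (\ref{block}). We may therefore set $e_k=1$ unless
$p+10\le k\le q-10$. Call the remaining $k$ {\it interior}, and assume that
there is one.

\medskip\noindent
{\it Step 1: an energy bound.} For each finitely supported $\varphi$,
\begin{equation}\label{ident}
\sum_{\{x,x'\}}\bigl(\varphi(x)G(x)-\varphi(x')G(x')\bigr)^2
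=\sum_{\{x,x'\}}G(x)G(x')\bigl(\varphi(x)-\varphi(x')\bigr)^2,
\end{equation}
where the sums run over edges. Indeed, the difference of the two sides is
$$
\sum_{\{x,x'\}}\bigl(G(x)-G(x')\bigr)
\bigl(\varphi(x)^2G(x)-\varphi(x')^2G(x')\bigr)
=-4\sum_x\varphi(x)^2G(x)\mu(x),
$$
which vanishes by (\ref{pot}).

Let $2^{p+3}\le r\le2^{q-4}$. Take $\varphi$ equal to 1 on $B(0,4r)$, equal
to 0 outside $B(0,6r)$, and with increments $O(1/r)$. Then (\ref{ident})
and (\ref{block}) give
\begin{equation}\label{cacc}
\sum_{\{x,x'\}\subset B(0,4r)}\bigl(G(x)-G(x')\bigr)^2
\le C\Phi(8r)^2\le CW^2r .
\end{equation}

Now choose $\psi:[0,\infty)\to[0,1]$ equal to 1 on $[2^{p+5},2^{q-5}]$,
equal to 0 outside $(2^{p+4},2^{q-4})$, and with $|\psi'(r)|\le C/r$. From
here on,
$$
\varphi(x)=\psi(|x|)\,|x|^{-1/2},\qquad F=\varphi G,
$$
with $\varphi(0)=0$. By (\ref{block}), $0\le F\le CW$. Let $o(x)$ be the
oscillation of $F$ over the corners of the square $x+[0,1]^2$. The
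increments of $\varphi$ are $O(|x|^{-3/2})$, so (\ref{cacc}) yields
$\sum_{r\le|x|<2r}o(x)^2\le CW^2$ for every dyadic $r$. By the
Cauchy--Schwarz inequality on each of these annuli,
\begin{equation}\label{err}
\sum_{x\ne0}\left(\frac{W\,o(x)}{|x|^2}+\frac{W^2}{|x|^3}\right)\le CW^2 .
\end{equation}

Consider the right side of (\ref{ident}) for this $\varphi$. Write each
edge as $\{x,x+u\}$ with $u=(1,0)$ or $u=(0,1)$. If $\psi=1$ at both ends,
the edge contributes
$$
F(x)F(x+u)\frac{(\varphi(x)-\varphi(x+u))^2}{\varphi(x)\varphi(x+u)}
=F(x)^2\frac{(x\cdot u)^2}{4|x|^4}
+O\left(\frac{W\,o(x)}{|x|^2}+\frac{W^2}{|x|^3}\right).
$$
The other edges with a nonzero contribution lie next to the two annuli on
which $\psi$ varies. Such an annulus, of radius $r$, has $O(r^2)$ edges,
each contributing $O(W^2r\cdot r^{-3})$. Using (\ref{err}) we obtain
\begin{equation}\label{disc}
\sum_{\{x,x'\}}\bigl(F(x)-F(x')\bigr)^2
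\le\sum_{x\ne0}\frac{F(x)^2}{4|x|^2}+CW^2 .
\end{equation}

Cut each unit square into two triangles by parallel diagonals, and let $w$
be the piecewise affine interpolation of $F$. The left side of (\ref{disc})
equals $\int|\nabla w|^2$ exactly. On the square $x+[0,1]^2$, the function
$w(\zeta)^2/|\zeta|^2$ differs from $F(x)^2/|x|^2$ by at most a constant
times the summand in (\ref{err}). Hence
$$
\int_{\mathbb R^2}\Bigl(|\nabla w|^2-\frac{w^2}{4|\zeta|^2}\Bigr)\le CW^2 .
$$
In polar coordinates $(\rho,\theta)$ put
$$
Q(\rho)=\int_0^{2\pi}\Bigl(w_\theta^2-\frac{w^2}4\Bigr)d\theta .
$$
Dropping the radial derivative gives
$\int_0^\infty Q(\rho)\,d\rho/\rho\le CW^2$. The function $w$ vanishes on
the polygonal line $\gamma$ and for $\rho\ge R$. So it has a zero on every
circle, and $Q\ge0$ by Wirtinger's inequality. Consequently the numbers
$$
\eps_k=\frac1{W^2}\int_{2^k}^{2^{k+1}}Q(\rho)\frac{d\rho}{\rho}
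$$
are nonnegative and satisfy $\sum_k\eps_k\le C$.

\medskip\noindent
{\it Step 2: good circles.} Let $k$ be interior and $r=2^k$. Apply the
second bound in (\ref{harnack}) to the balls $B(0,\rho)$, and average over
$\rho\in[5r/4,3r/2]$. This gives
$$
\sum_{5r/4<|x|\le3r/2+1}G(x)\ge cr^2\Phi(r/2)\ge cr^2W\sqrt r .
$$
The integral of $w$ over the annulus $r\le|\zeta|\le2r$ is therefore at
least $cr^2W$. Since $0\le w\le CW$, the set of $\rho\in[r,2r]$ with
$\|w(\rho,\cdot)\|_2\ge cW$ has length at least $cr$. By Markov's
inequality, it has a subset $T$ of length at least $cr$ on which
$Q\le C\eps_kW^2$. For $\rho\in T$, the function
$v=w(\rho,\cdot)/\|w(\rho,\cdot)\|_2$ satisfies
$$
\int v'^2\le\frac14+C_1\eps_k
$$
with an absolute constant $C_1$. Define $e_k=\min(1,30C_1\eps_k)$. Then
$\sum_{k\in I}e_k\le C$.

\medskip\noindent
{\it Step 3: mass near the path.} Let $e_kr\le s<r$ and $\delta=s/r$. Then
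$\delta\ge30C_1\eps_k$. For $\rho\in T$, apply Lemma \ref{wirt} to an arc
of angle $\delta$ centered at a point where the circle of radius $\rho$
meets $\gamma$. We find a point $\zeta$, within distance $s$ of that point,
with $w(\zeta)\ge c\delta W$.

Some vertex $x$ of a triangle containing $\zeta$ has $F(x)\ge w(\zeta)$, so
$G(x)\ge c\delta W\sqrt r$. This vertex lies within distance $4s$ of a site
$z\in\gamma$ with $\bigl||z|-\rho\bigr|\le1/2$. By Lemma \ref{flux},
$$
\mu\bigl(B(z,8s)\bigr)\ge c\delta W\sqrt r .
$$
The set $T$ contains at least $c/\delta$ radii at mutual distance at least
$20s$. The corresponding balls $B(z,8s)$ are disjoint and lie in
$N_{8s}(\gamma)$. Adding their masses proves (\ref{keyeq}). \qed

\bigskip\noindent
{\bf Proof of Theorem \ref{beurling}.} The terms with $s<8$ are bounded
because $m(s)\ge\mu(0)$. So assume $R\ge8$, and let $K$ be the largest
integer with $2^K\le R/8$. Let $W_k$ be the height of the block containing
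$k$.

For a dyadic $s\le2^K$, let $k(s)$ be the largest $k\le K$ with
$e_k2^k\le s\le2^k$. There is such a $k$, since $2^k=s$ qualifies. By Lemma
\ref{key},
$$
\frac{s}{m(8s)^2}\le C\,\frac{s\,2^{-k(s)}}{W_{k(s)}^2}.
$$
If $k(s)=k<K$, then maximality gives $s<e_{k+1}2^{k+1}$. The sum of
$s2^{-k}$ over all these $s$ is thus at most $4e_{k+1}$. For $k=K$ the sum
is at most 2. Since $\sum_{k\in I,\,k<K}e_{k+1}\le C$ for each block $I$,
$$
\sum_{s\le2^K}\frac{s}{m(8s)^2}
\le C\sum_{k<K}\frac{e_{k+1}}{W_k^2}+\frac{C}{W_K^2}
\le C\sum_{j\ge0}\frac{1}{4^jb_0^2}\le\frac{C}{\mu(0)^2}.
$$
This accounts for all the remaining terms. \qed

\bigskip\noindent
The square in Theorem \ref{beurling} is the natural power, as the following
continuum example shows. Take the positive harmonic function that vanishes
on a sector of small half-angle $\delta$ and is homogeneous of degree
$\alpha=\pi/(2\pi-2\delta)$. Normalize it to have unit flux into the unit
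disc, and let $\gamma$ be the axis of the sector. Then
$m(s)\asymp(s/\delta)^\alpha$. The sum of $(\sqrt s/m(s))^t$ over dyadic
$s$ has order $\delta^{t/2-1}$, which stays bounded as $\delta\to0$ only
for $t\ge2$.

\subsection{Three dimensions}

\begin{thm}\label{wiener}
Let $d=3$, $R\ge3$ and $L\ge2$. The number of dyadic $s\le R$ with
$m(s)\le Ls\,\mu(0)$ is at most $C\log^2(L\log R)$.
\end{thm}

\pf Write $g_r=g_{B(0,r)}$ and $f(r)=h_{B(0,r)}(0)$. Since $G(0)=0$,
formula (\ref{riesz}) gives $f(r)=\sum_wg_r(0,w)\mu(w)$. So $f$ is
nondecreasing and $f\ge\mu(0)$. The difference $g_{4r}(0,w)-g_r(0,w)$ is
the expectation of $g_{4r}(\cdot,w)$ at the exit point from $B(0,r)$. By
(\ref{g3}) it is at least $c/r$ for $|w|\le r$. Hence
\begin{equation}\label{incr}
f(4r)-f(r)\ge\frac cr\,\mu\bigl(B(0,r)\bigr).
\end{equation}

Let $s\le r\le R$ be dyadic, with $r\ge2$. Choose $x_k\in\gamma$ with
$k\le|x_k|<k+1$ for $0\le k<r/2$. By (\ref{g3}), the mean of $g_r(x_k,w)$
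over $k$ is at most $Cr^{-1}\log(2r)$ for all $w$. It is at most
$Cr^{-1}\log(2r/s)$ if $w\notin N_s(\gamma)$. Averaging (\ref{riesz}) over
the $x_k$ and using (\ref{harnack}), we get
\begin{equation}\label{split}
f(r)\le\frac{C\log(2r)}{r}\,m(s)
+\frac{C\log(2r/s)}{r}\,\mu\bigl(B(0,r)\bigr).
\end{equation}

Call a dyadic $s\le R$ {\it light} if $m(s)\le Ls\,\mu(0)$. Let $N$ be the
number of light scales and $\rho$ the largest one. We may assume
$\rho\ge2$. Let $\lambda$ be the smallest dyadic number above
$C_2L\log R$, where $C_2$ is a large absolute constant.

If $s$ is light and $r=\lambda s\le R$, the first term on the right of
(\ref{split}) is at most $\mu(0)/2\le f(r)/2$. Together with (\ref{incr})
this gives
$$
f(4r)\ge\Bigl(1+\frac{c}{\log\lambda}\Bigr)f(r).
$$
At least $N-\log_2(4\lambda)$ light scales satisfy $4\lambda s\le\rho$. For
at least half of them the intervals $(r,4r)$ are pairwise disjoint.
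Therefore
$$
f(\rho)\ge\mu(0)\Bigl(1+\frac{c}{\log\lambda}\Bigr)^{(N-\log_2(4\lambda))/2}.
$$
On the other hand $B(0,\rho)\subset N_\rho(\gamma)$, so (\ref{split}) with
$s=r=\rho$ gives $f(\rho)\le C\lambda\,\mu(0)$. Comparing the two bounds
yields $N\le C\log^2\lambda$. \qed

\section{The Mass of an Arm}\label{s4}

We return to DLA. Fix $n\ge2$ and a large absolute constant $C_0$. Call a
triple $(x,\ell,R)$ {\it admissible} if $x\in A_n$ and $\ell,R$ are
integers with
$$
\ell\ge C_0\log n,\qquad R\ge3,\qquad |x|\ge\ell+R .
$$
Let $y_0,y_1,\dots,y_\ell=x$ be the last $\ell+1$ sites of the arm of $x$.
Let $\gamma_j$ be the part of the arm that runs back from $y_j$ to the
first site at distance at least $R$ from $y_j$. It exists because
$|y_j|\ge R$. Put
$$
\Lambda=\bigcup_{j=1}^\ell\gamma_j,\qquad
M_\Lambda(s)=\bigl|A_n\cap N_s(\Lambda)\bigr| .
$$

\begin{thm}\label{plane}
Let $d=2$. With probability at least $1-n^{-10}$, every admissible triple
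satisfies
$$
\sum_{s\le R,\ s\ \mathrm{dyadic}}
\left(\frac{\ell\sqrt s}{M_\Lambda(s)}\right)^2\le C .
$$
\end{thm}

\begin{thm}\label{space}
Let $d=3$. With probability at least $1-n^{-10}$, the following holds for
every admissible triple and every $L\ge2$. The number of dyadic $s\le R$
with $M_\Lambda(s)\le L\ell s$ is at most $C\log^2(L\log R)$.
\end{thm}

\noindent
For $\ell=R$ and $s\le R$ we have $N_s(\Lambda)\subset B(x,4R)$, so
$M_\Lambda(s)\le M(s)$. This gives the statements made in the Introduction.

Both theorems rest on one counting lemma. Suppose that $y_j$ is added in
the step from $A_{i_j}$ to $A_{i_j+1}$, and define
$$
q_j(s)=\frac{\omega_{i_j}(y_j)}{\omega_{i_j}\bigl(N_s(\gamma_j)\bigr)}
\in(0,1],\qquad 1\le j\le\ell .
$$

\begin{lemma}\label{count}
With probability at least $1-n^{-10}$, the following holds for all
admissible triples, all dyadic $s\le R$ and all $q>0$. If $q_j(s)\le q$ for
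at least $\ell/2$ indices $j$, then $M_\Lambda(s)\ge c\ell/q$.
\end{lemma}

\pf It suffices to treat $q$ of the form $2^{-k}$ with $n^{-2}\le q\le1$.
Other $q\ge n^{-2}$ follow by rounding up, or from $M_\Lambda(s)\ge\ell$.
For smaller $q$ the hypothesis then cannot hold, since it would give
$M_\Lambda(s)>n$.

Fix such a $q$, fix $\ell,R,s$, and fix a deterministic self-avoiding path
$y_0,\dots,y_\ell$ that starts in $B(0,n)$. At time $i$, let $j$ be the
first index with $y_j\notin A_i$, and suppose that $1\le j\le\ell$. Follow
$y_j$ and then the arm of $y_{j-1}$ backwards, stopping at the first site
at distance at least $R$ from $y_j$, or at $0$ if there is none. Let $D_i$
be the $s$-neighborhood of this path. The set $D_i$ is determined by the
history up to time $i$, and it contains $y_j$.

Call the step from $i$ to $i+1$ a {\it trial} if $j$ and $D_i$ are defined
as above and
$$
\omega_i(y_j)\le q\,\omega_i(D_i),\qquad z_{i+1}\in D_i .
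$$
Call a trial a {\it success} if $z_{i+1}=y_j$. Given the past, and given
that the next step is a trial, it is a success with probability at most
$q$. Put $k=\lceil\ell/2\rceil$ and $K=\lfloor c\ell/q\rfloor$. The
probability of at least $k$ successes in the first $K$ trials is at most
\begin{equation}\label{binom}
\binom Kk q^k\le\Bigl(\frac{eKq}{k}\Bigr)^k\le12^{-\ell},
\end{equation}
provided $c$ is small enough.

Now suppose that our path is the final part of the arm in an admissible
triple for which the lemma fails. Then $D_i=N_s(\gamma_j)$ whenever it is
defined. Each index $j$ with $q_j(s)\le q$ provides a success, so there are
at least $k$ successes by time $n$. Each trial adds a new particle to
$N_s(\Lambda)$, so there are at most $K$ trials by time $n$. Thus the event
in (\ref{binom}) occurs.

There are at most $(2n+1)^3\,6^\ell$ paths, and at most $Cn\log^2n$ choices
of $R,s,q$. Summing over these and over $\ell\ge C_0\log n$ proves the
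lemma if $C_0$ is large. \qed

\bigskip\noindent
{\bf Proof of Theorem \ref{plane}.} Work on the event of Lemma \ref{count}.
The path $\gamma_j$ lies in $\overline{A_{i_j}}$ and runs from $y_j$ to a
site at distance at least $R$. Apply Theorem \ref{beurling} to the
potential of $\overline{A_{i_j}}$, with $y_j$ as origin. It gives
$$
\sum_{s\le R,\ s\ \mathrm{dyadic}}s\,q_j(s)^2\le C
\qquad\text{for every }j .
$$
Define $q(s)$ by $q(s)^2=\frac2\ell\sum_{j=1}^\ell q_j(s)^2$. By Markov's
inequality, $q_j(s)\le q(s)$ for at least $\ell/2$ indices. Lemma
\ref{count} then gives $M_\Lambda(s)\ge c\ell/q(s)$. Hence
$$
\sum_s\left(\frac{\ell\sqrt s}{M_\Lambda(s)}\right)^2
\le C\sum_ss\,q(s)^2
=\frac{2C}{\ell}\sum_{j=1}^\ell\sum_ss\,q_j(s)^2,
$$
and the right side is bounded by an absolute constant. \qed

\bigskip\noindent
{\bf Proof of Theorem \ref{space}.} Work on the same event, with $c<1$ the
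constant of Lemma \ref{count}. Suppose that $M_\Lambda(s)\le L\ell s$, and
apply the lemma with $q=c/(2Ls)$. Its conclusion fails, so more than
$\ell/2$ indices $j$ have $q_j(s)>q$. For these indices,
$$
\omega_{i_j}\bigl(N_s(\gamma_j)\bigr)\le\frac{2L}{c}\,s\,\omega_{i_j}(y_j).
$$
By Theorem \ref{wiener}, each $j$ satisfies this inequality for at most
$C\log^2(L\log R)$ dyadic $s\le R$. Counting the pairs $(j,s)$ in two ways
proves the theorem. \qed

\section{Dimension}\label{s5}

We first show that a power law with bounded constant cannot have exponent
$3/2$.

\begin{corollary}\label{power}
Let $d=2$, and let $x$, $R$ and $M$ be as in (\ref{main}). On the event of
Theorem \ref{plane}, suppose that $L\ge1$, that $\log R\ge CL^2$, and that
$$
M(s)\le LRs^{D-1}\qquad\text{for all dyadic }s\le R .
$$
Then $D\ge\frac32+cL^{-2}$.
\end{corollary}

\pf Put $\beta=\max(D-\frac32,0)$. The term of (\ref{main}) with $s=2^k$ is
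at least $L^{-2}4^{-\beta k}$. This is at least $L^{-2}/4$ when
$\beta k\le1$. Hence $\min(\log_2R,\,1/\beta)\le C'L^2$ with an absolute
constant $C'$. If $C>C'$, the minimum is not $\log_2R$, and so
$\beta\ge1/(C'L^2)$. \qed

\bigskip\noindent
Our last result makes no reference to arms. Let
$$
\Theta_n(s)=\max_{y\in A_n}\bigl|A_n\cap B(y,s)\bigr| .
$$

\begin{corollary}\label{balls}
For each $\eps>0$ there is $c_\eps>0$ such that almost surely, for all
large $n$, all but a fraction $\eps$ of the dyadic $s\le n^{1/10}$ satisfy
$$
\Theta_n(s)\ge c_\eps\,s^{3/2}\sqrt{\log n}\quad\text{if }d=2,\qquad
\Theta_n(s)\ge s^2\exp\bigl(c_\eps\sqrt{\log n}\bigr)\quad\text{if }d=3 .
$$
\end{corollary}

\pf By the Borel--Cantelli lemma, the conclusion of Theorem \ref{plane} or
Theorem \ref{space} holds for all large $n$. Let $x$ be a particle of $A_n$
farthest from $0$, so that $|x|\ge cn^{1/d}$. Take
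$\ell=\lfloor|x|/2\rfloor$ and $R=\lceil n^{1/10}\rceil$. For large $n$
this triple is admissible, and $|B(0,R)|\le\ell$ because $d/10<1/d$.

Each $\gamma_j$ is self-avoiding, so it has at most $\ell+1$ sites. Thus
$\Lambda$ lies among the last $2\ell+1$ sites of the arm. For $s\le R$,
split these sites into at most $4\ell/s$ runs of at most $s$ consecutive
sites. This covers $N_s(\Lambda)$ by at most $4\ell/s$ balls of radius $2s$
centered at particles, and so
$$
M_\Lambda(s)\le\frac{4\ell}{s}\,\Theta_n(2s).
$$

If $d=2$, Theorem \ref{plane} now gives
$$
\sum_{s\le R,\ s\ \mathrm{dyadic}}
\left(\frac{s^{3/2}}{\Theta_n(2s)}\right)^2\le C .
$$
The sum has at least $c\log n$ terms, and the claim follows from Markov's
inequality.

If $d=3$, put $L=\exp(c_\eps\sqrt{\log n})$. A scale with
$\Theta_n(2s)\le L(2s)^2$ has $M_\Lambda(s)\le16L\ell s$. By Theorem
\ref{space}, for large $n$ there are at most $Cc_\eps^2\log n$ such scales.
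Choosing $c_\eps$ small completes the proof. \qed

\begin{thebibliography}{BIPS}

\bibitem[BIPS]{BIPS} I. Binder, O. Ivrii, I. Prause and S. Smirnov,
Brennan's conjecture and the universal integral means spectrum.
arXiv:2610.23853.

\bibitem[C]{C} T. Carleman, Sur une in\'egalit\'e diff\'erentielle dans la
th\'eorie des fonctions analytiques. {\it C. R. Acad. Sci. Paris}
{\bf 196} (1933), 995--997.

\bibitem[CM]{CM} L. Carleson and N. Makarov, Aggregation in the plane and
Loewner's equation. {\it Comm. Math. Phys.} {\bf 216} (2001), 583--607.

\bibitem[CR]{CR} Z.-Q. Chen and S. Rohde, Schramm--Loewner equations driven
by symmetric stable processes. {\it Comm. Math. Phys.} {\bf 285} (2009),
799--824.

\bibitem[DJ]{DJ} A. Dembo and M. Junge, Diffusion-limited aggregation:
boundary, vacancies and shape exclusion. arXiv:2610.37625.

\bibitem[GM]{GM} J. Garnett and D. Marshall, {\it Harmonic Measure}.
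Cambridge University Press, 2005.

\bibitem[GB]{GB} D. Grebenkov and D. Beliaev, How anisotropy beats
fractality in two-dimensional on-lattice diffusion-limited-aggregation
growth. {\it Phys. Rev. E} {\bf 96} (2017), 042159.

\bibitem[JS]{JS} F. Johansson and A. Sola, Rescaled L\'evy--Loewner hulls
and random growth. {\it Bull. Sci. Math.} {\bf 133} (2009), 238--256.

\bibitem[K1]{K1} H. Kesten, How long are the arms in DLA? {\it J. Phys. A}
{\bf 20} (1987), L29--L33.

\bibitem[K2]{K2} H. Kesten, Hitting probabilities of random walks on
$\Z^d$. {\it Stochastic Process. Appl.} {\bf 25} (1987), 165--184.

\bibitem[K3]{K3} H. Kesten, Upper bounds for the growth rate of DLA.
{\it Physica A} {\bf 168} (1990), 529--535.

\bibitem[L]{L} G. Lawler, {\it Intersections of Random Walks}.
Birkh\"auser, 1991.

\bibitem[LL1]{LL1} G. Lawler and V. Limic, The Beurling estimate for a
class of random walks. {\it Electron. J. Probab.} {\bf 9} (2004), 846--861.

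\bibitem[LL2]{LL2} G. Lawler and V. Limic, {\it Random Walk: A Modern
Introduction}. Cambridge University Press, 2010.

\bibitem[LS]{LS} I. Losev and S. Smirnov, How long are the arms in DBM?
arXiv:2307.14931.

\bibitem[O]{O} OpenAI, Brennan's conjecture and sharp inverse-square
integral means. Preprint, September 2026.

\bibitem[PS]{PS} E. Peltola and A. Schreuder, Loewner traces driven by
L\'evy processes. arXiv:2407.06144.

\bibitem[WS]{WS} T. Witten and L. Sander, Diffusion-limited aggregation, a
kinetic critical phenomenon. {\it Phys. Rev. Lett.} {\bf 47} (1981),
1400--1403.

\end{thebibliography}

\end{document}
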